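\documentclass{amsproc}
\usepackage{amssymb}

\makeatletter
\renewcommand{\thesubsection}{\thesection(\@roman\c@subsection)}
\makeatother

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remarks}[equation]{Remarks}
\numberwithin{equation}{section}

\newcommand{\defeq}{\overset{\operatorname{\scriptstyle def.}}{=}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\shfO}{\mathcal O}
\newcommand{\calE}{\mathcal E}
\newcommand{\uE}{\calE/[0]}

\usepackage[bookmarks=false]{hyperref}

\begin{document}

\title[Refined Hopf link invariants via reciprocity]
{Refined Hopf link invariants and Hilbert schemes of points via reciprocity}
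\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C05; Secondary 05E05, 33D52}
\keywords{Hilbert schemes of points, Macdonald polynomials,
Chern-Simons theory}

\begin{abstract}
  Nakajima expressed the large $N$ limit of the refined Chern-Simons
  $S$-matrix through Euler characteristics of Schur functors of the
  universal sheaf on Hilbert schemes of points on the plane. His proof
  rests on an identity of Garsia, Haiman and Tesler. We show that the
  theorem is already forced by the symmetry of the $S$-matrix, that
  is, by Koornwinder's reciprocity formula, together with the Cauchy
  formula. A short induction in linear algebra replaces the
  Garsia-Haiman-Tesler identity, which we recover as a consequence.
\end{abstract}
\maketitle

\section*{Introduction}

In the refined Chern-Simons theory of Aganagic and Shakirov \cite{AS},
the invariant of the Hopf link colored by partitions $\lambda$, $\mu$
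is a product of two special values of Macdonald polynomials. These
invariants form the $S$-matrix. Up to elementary factors, their large
$N$ limits are the polynomials
\begin{equation*}
  R_{\lambda\mu}(u) = H_\lambda[1-u]\, H_\mu[1-uA_\lambda].
\end{equation*}
Here $H_\lambda$ is the modified Macdonald polynomial, and $A_\lambda$
is the character of the universal sheaf at a torus fixed point of the
Hilbert scheme of points on $\C^2$. Nakajima
\cite[Theorem~4.8]{Nak} proved that a change from Macdonald
polynomials to Schur functions turns $R_{\lambda\mu}(u)$ into the
normalized generating function for Euler characteristics of a tensor
product of two Schur functors of the universal sheaf. (See
Theorem~\ref{thm:main}.)

As Nakajima points out, the difficulty of his proof sits in one quoted
result, a version of the Cherednik-Macdonald-Mehta identity due to
Garsia, Haiman and Tesler \cite{GHT}. Its operator form is now called
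Tesler's identity, and we know of three approaches to it. The proof in
\cite{GHT} uses a family of vertex operators, their relations with the
operator $\nabla$, Pieri rules of degree one, and a theorem on
generating all symmetric functions by two operators. Carlsson,
Nekrasov and Okounkov \cite[Theorem~2]{CNO}, who also relate the
identity to the universal sheaf, obtain it as a large $N$ limit of the
Cherednik-Macdonald-Mehta identity. The latter is proved with double
affine Hecke algebras \cite{Che} or quantum groups \cite{EK}. More
recently Romero and Wen \cite{RW}, guided by ideas of Mellit, found an
argument without Pieri rules, written for wreath Macdonald
polynomials. It keeps the vertex operators and the generation theorem,
and brings in eigenoperators of higher order.

In this paper we prove Nakajima's theorem without this machinery.
Our starting point is the symmetry $R_{\lambda\mu} = R_{\mu\lambda}$,
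which exchanges the two components of the link. It is Koornwinder's
reciprocity formula \cite[VI(6.6)]{Mac}. In \cite{GHT,RW} this
symmetry is a corollary of Tesler's identity. We observe that the
implication can be reversed.

The argument goes as follows. Expanding in powers of $u$, we factor
$R(u)$, up to a scalar, as $V D(u)\,{}^t C$. Here $D(u)$ is the
diagonal matrix of localization weights, $V$ records the fibers at the
fixed points of certain classes built from the universal sheaf, and
$C$ is a matrix of expansion coefficients. The theorem asks for
$V D(u)\,{}^t V$ instead. All three matrices $R(u)$, $V$, $C$ are
symmetric, and an induction on the size of a partition shows that this
forces $C=V$. This step (Proposition~\ref{prop:key}) is the new point
of the paper, and we have not seen it in the literature.

Besides the basic properties of Macdonald polynomials, we quote only
the specialization formula, the Cauchy formula and the localization
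formula. All three are needed in \cite{Nak} as well, in addition to
\cite{GHT}. The reciprocity formula itself has a half page proof from
Macdonald's difference equations, which we include so that no work is
left inside that citation.

Section~1 states the three quoted formulas. Section~2 introduces
$R_{\lambda\mu}(u)$, the kernel function and the symmetry. Section~3
proves the theorem. The two appendices contain the proof of the
reciprocity formula and a list of standard notation.

\section{Preliminaries}

\subsection{Plethystic substitution}

Let $\Lambda = \bigoplus_n \Lambda^n$ be the ring of symmetric
functions over $\F = \Q(q,t)$, and let
$\widehat\Lambda = \prod_n \Lambda^n$ be its completion. For an
expression $A$ in the variables $q$, $t$, $u$, $x_i$, $y_i$, we write
$f\mapsto f[A]$ for the $\F$-algebra homomorphism on $\Lambda$ such
that $p_k[A]$ is $A$ with every variable raised to the
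$k^{\mathrm{th}}$ power. Put
\begin{equation*}
  X = x_1+x_2+\cdots, \quad Y = y_1+y_2+\cdots, \quad
  M = (1-q)(1-t), \quad \Omega = \sum_{k\ge 0} h_k.
\end{equation*}
We have $\Omega[X+Y] = \Omega[X]\Omega[Y]$.

With the notation of Appendix~\ref{sec:notation}, we attach to a
partition $\lambda$ the elements
\begin{gather*}
  B_\lambda = \sum_{s\in\lambda} q^{a'(s)} t^{l'(s)}, \qquad
  A_\lambda = 1 - M B_\lambda, \qquad
  \theta_\lambda = \prod_{s\in\lambda} \bigl(-q^{a'(s)} t^{l'(s)}\bigr),
\\
  w_\lambda = c_\lambda(q^{-1},t)\, c'_\lambda(q,t^{-1})
  = \prod_{s\in\lambda} \bigl(1 - q^{-a(s)} t^{l(s)+1}\bigr)
  \bigl(1 - q^{a(s)+1} t^{-l(s)}\bigr).
\end{gather*}

\subsection{Modified Macdonald polynomials}

Let $P_\lambda(x;q,t)$ be the Macdonald polynomial and
$J_\lambda = c_\lambda P_\lambda$ its integral form. We take from
\cite[VI(6.17)]{Mac} and \cite[VI(4.13), (6.19)]{Mac} the
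specialization formula and the Cauchy formula:
\begin{equation}\label{eq:Mac}
  J_\lambda\Bigl[\frac{1-u}{1-t}\Bigr]
  = \prod_{s\in\lambda} \bigl(t^{l'(s)} - u q^{a'(s)}\bigr),
  \qquad
  \sum_\lambda \frac{J_\lambda[X] J_\lambda[Y]}{c_\lambda c'_\lambda}
  = \Omega\Bigl[XY\frac{1-t}{1-q}\Bigr].
\end{equation}

The modified Macdonald polynomials, denoted by $\tilde H_\lambda$ in
\cite{Nak}, and the operator $\nabla$ are defined by
\begin{equation*}
  H_\lambda[X] \defeq
  t^{n(\lambda)} J_\lambda\Bigl[\frac{X}{1-t^{-1}};q,t^{-1}\Bigr],
  \qquad
  \nabla H_\lambda \defeq q^{n(\lambda^t)} t^{n(\lambda)} H_\lambda.
\end{equation*}
We also set
\begin{equation*}
  H^\vee_\lambda[X] \defeq \theta_\lambda^{-1} H_\lambda[-X]
  = (\omega\nabla^{-1} H_\lambda)[X].
\end{equation*}
Both $\{H_\lambda\}_{|\lambda|=n}$ and
$\{H^\vee_\lambda\}_{|\lambda|=n}$ are bases of $\Lambda^n$. In these
terms \eqref{eq:Mac} reads
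\begin{gather}
  H_\lambda[1-u] = \prod_{s\in\lambda}\bigl(1-uq^{a'(s)}t^{l'(s)}\bigr)
  = \Omega[-uB_\lambda], \label{eq:spec}
\\
  \sum_\lambda \frac{H_\lambda[X] H^\vee_\lambda[Y]}{w_\lambda}
  = \Omega\Bigl[\frac{XY}{M}\Bigr]. \label{eq:Cauchy}
\end{gather}
For \eqref{eq:spec} one only inverts $t$. For \eqref{eq:Cauchy} one
inverts $t$, replaces $X$ and $Y$ by $X/(1-t^{-1})$ and
$-t^{-1}Y/(1-t^{-1})$, and uses
$t^{2n(\lambda)+|\lambda|} c_\lambda(q,t^{-1})
= \theta_\lambda c_\lambda(q^{-1},t)$.

By \eqref{eq:Cauchy}, the bases $H_\lambda[X]$ and
$H^\vee_\lambda[MX]/w_\lambda$ are dual for the Hall inner product.
Hence the inner product
$\langle f,g\rangle_* = \langle f, (\omega g)[MX]\rangle$ satisfies
\begin{equation}\label{eq:norm}
  \langle H_\lambda,H_\lambda\rangle_*
  = q^{n(\lambda^t)} t^{n(\lambda)} w_\lambda,
  \qquad\text{that is,}\qquad
  \frac{\nabla H_\lambda}{\langle H_\lambda,H_\lambda\rangle_*}
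  = \frac{H_\lambda}{w_\lambda}.
\end{equation}

\subsection{Hilbert schemes and localization}

Let $\Hilb^n$ be the Hilbert scheme of $n$ points on $\C^2$. The torus
$\C^*\times\C^*$ acts so that the coordinate functions $x$, $y$ have
characters $t$, $q$. Its fixed points are the monomial ideals $I_\nu$
with $|\nu|=n$. For an equivariant $K$-theory class $\mathcal F$ on
$\bigsqcup_n\Hilb^n$, possibly with coefficients in $\F$, the
localization formula \cite[\S3]{Haiman} states that
\begin{equation*}
  \chi_u(\mathcal F) \defeq
  \sum_{n=0}^\infty u^n \ch\mathbf R\Gamma_{\Hilb^n}(\mathcal F)
  = \sum_\nu \frac{u^{|\nu|}}{w_\nu} \ch \mathcal F_{I_\nu}.
\end{equation*}

Let $\calE$ be the universal ideal sheaf on $\C^2\times\Hilb^n$. Its
slant products with the origin and with the two axes are the classes
\begin{equation*}
  \uE = \shfO - M\shfO^{[n]}, \qquad
  \calE/\{x=0\} = \frac{\uE}{1-q}, \qquad
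  \calE/\{y=0\} = \frac{\uE}{1-t},
\end{equation*}
where $\shfO^{[n]}$ is the tautological bundle. The fiber
$\C[x,y]/I_\nu$ of $\shfO^{[n]}$ has character $B_\nu$, so that of
$\uE$ has character $A_\nu$. A class is substituted into a symmetric
function by means of Adams operations, and these commute with
restriction to a fixed point. Therefore
\begin{equation}\label{eq:loc}
  \chi_u(f[\uE]) = \sum_\nu \frac{u^{|\nu|}}{w_\nu} f[A_\nu]
  \qquad (f\in\Lambda).
\end{equation}
No other geometric fact will be used.

\section{The stable $S$-matrix}

\subsection{The kernel function}

We consider the polynomials
\begin{equation}\label{eq:R}
  R_{\lambda\mu}(u) \defeq
  \frac{H_\mu[1-uA_\lambda]}{\Omega[uB_\lambda]}
  = H_\lambda[1-u]\, H_\mu[1-uA_\lambda] \in \F[u],
\end{equation}
where the second equality is \eqref{eq:spec}. The kernel function of
the stable $S$-matrix is defined in \cite[\S4]{Nak} as
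\begin{equation}\label{eq:Z}
  Z(x,y;q,t,u,v) \defeq \sum_{\lambda,\mu}
  \frac{v^{-|\lambda||\mu|} (tu)^{-(|\lambda|+|\mu|)/2}}
  {\langle H_\lambda,H_\lambda\rangle_* \langle H_\mu,H_\mu\rangle_*}
  R_{\lambda\mu}(u)\, (\nabla H_\lambda)[X]\, (\nabla H_\mu)[Y].
\end{equation}
Here $v$ is one more variable. The sum is finite in each bidegree with
respect to $x$ and $y$, and identities for $Z$ are understood one
bidegree at a time.

\subsection{Symmetry}

For a partition $\lambda$ with $l(\lambda)\le N$, put
\begin{equation*}
  \xi_\lambda = (q^{\lambda_1}t^{N-1}, q^{\lambda_2}t^{N-2},\dots,
  q^{\lambda_N}).
\end{equation*}
The reciprocity formula for Macdonald polynomials in $N$ variables,
proved in Appendix~\ref{sec:rec}, is
\begin{equation}\label{eq:rec}
  P_\lambda(\xi_\emptyset) P_\mu(\xi_\lambda)
  = P_\mu(\xi_\emptyset) P_\lambda(\xi_\mu)
  \qquad (l(\lambda), l(\mu)\le N).
\end{equation}
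Up to a monomial factor, the two sides are entries of the normalized
$S$-matrix of \cite{AS}. The stable form of \eqref{eq:rec} is well
known \cite[Theorem~3.3]{GHT}, and it follows at once.

\begin{Proposition}\label{prop:sym}
  $R_{\lambda\mu}(u) = R_{\mu\lambda}(u)$.
\end{Proposition}

\begin{proof}
  Let $N\ge l(\lambda), l(\mu)$. From
  $(1-q)B_\lambda = \sum_{i=1}^N t^{i-1}(1-q^{\lambda_i})$ we get
  \begin{equation*}
    \frac{1-t^{-N}A_\lambda}{1-t^{-1}}
    = \sum_{i=1}^N q^{\lambda_i} t^{i-N}.
  \end{equation*}
  As $A_\emptyset = 1$, the last expression in \eqref{eq:R} gives
  \begin{equation*}
    R_{\lambda\mu}(t^{-N}) = t^{n(\lambda)+n(\mu)}\cdot
    \bigl(J_\lambda(\xi_\emptyset) J_\mu(\xi_\lambda)\bigr)
    \big|_{t\to t^{-1}}.
  \end{equation*}
  This is symmetric by \eqref{eq:rec}. So the polynomial
  $R_{\lambda\mu}-R_{\mu\lambda}$ has infinitely many roots.
\end{proof}

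\section{From the symmetry to Hilbert schemes}

\subsection{The formula in the Macdonald basis}

The main theorem will be obtained by a change of basis from the
following statement, which is \cite[Theorem~4.3]{Nak}.

\begin{Theorem}\label{thm:Hilb}
  We have $\chi_u(\shfO) = \Omega[u/M]$, and
  \begin{equation}\label{eq:Hilb}
    \Omega[u/M]\, R_{\lambda\mu}(u)
    = \chi_u\bigl(H^\vee_\lambda[\uE]\otimes H^\vee_\mu[\uE]\bigr)
  \end{equation}
  for all partitions $\lambda$, $\mu$.
\end{Theorem}

The first assertion is the case $\lambda=\mu=\emptyset$ of the second.
The case $\lambda=\emptyset$ says that
$\chi_u(f[\uE]) = (\nabla\omega f)[1-u]\,\chi_u(\shfO)$ holds for
$f = H^\vee_\mu$, hence for every $f\in\Lambda$. Taking
$f = s_\lambda$, we get the formula for a single Schur functor
\cite[Corollary~4.5]{Nak}.

\begin{Corollary}
  $\chi_u(s_\lambda[\uE]) = (\nabla s_{\lambda^t})[1-u]\,\chi_u(\shfO)$.
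\end{Corollary}

\subsection{Two symmetric matrices}

We turn to the proof of Theorem~\ref{thm:Hilb}. Define series
$G_\mu\in\widehat\Lambda$ and matrices $C$, $V$ with entries in $\F$ by
\begin{equation}\label{eq:CV}
  G_\mu \defeq \Omega\Bigl[\frac XM\Bigr] H_\mu[1-X]
  = \sum_\nu C_{\mu\nu} \frac{H^\vee_\nu[X]}{w_\nu},
  \qquad
  V_{\lambda\nu} \defeq H^\vee_\nu[A_\lambda].
\end{equation}
The substitution $X = uA_\lambda$ is a homomorphism
$\widehat\Lambda\to\F[[u]]$. We apply it to $G_\mu$. Since
$uA_\lambda/M = u/M - uB_\lambda$, the result is
\begin{equation}\label{eq:factor}
  \Omega[u/M]\, R_{\lambda\mu}(u)
  = \sum_\nu \frac{u^{|\nu|}}{w_\nu}\, V_{\lambda\nu} C_{\mu\nu}.
\end{equation}

\begin{Lemma}\label{lem:sym}
  The matrices $V$ and $C$ are symmetric.
\end{Lemma}

\begin{proof}
  By \eqref{eq:spec} and \eqref{eq:R}, the coefficient of
  $u^{|\lambda|+|\mu|}$ in $R_{\lambda\mu}(u)$ is
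  \begin{equation*}
    \theta_\lambda H_\mu[-A_\lambda]
    = \theta_\lambda\theta_\mu V_{\lambda\mu}.
  \end{equation*}
  Hence $V$ is symmetric by Proposition~\ref{prop:sym}.

  The sum \eqref{eq:Cauchy} is finite in each degree in $Y$, so we may
  replace $X$ by $1-X$ there. Multiplying by $\Omega[X/M]$, we obtain
  \begin{equation*}
    \sum_{\mu,\nu} C_{\mu\nu}
    \frac{H^\vee_\mu[Y]}{w_\mu} \frac{H^\vee_\nu[X]}{w_\nu}
    = \Omega\Bigl[\frac{X+Y-XY}{M}\Bigr].
  \end{equation*}
  The right hand side is symmetric in $X$ and $Y$. Hence $C$ is
  symmetric.
\end{proof}

\begin{Proposition}\label{prop:key}
  $C = V$.
\end{Proposition}

\begin{proof}
  We show by induction on $n$ that $C_{\lambda\nu} = V_{\lambda\nu}$
  for all $\lambda$ and all $\nu$ with $|\nu| = n$. For $n=0$ we have
  $C_{\lambda\emptyset} = H_\lambda[1] = 1 = V_{\lambda\emptyset}$.

  Let $n>0$ and fix $\lambda$. Define a linear form $\varphi$ on
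  $\Lambda^n$ by
  \begin{equation*}
    \varphi(H^\vee_\nu) = V_{\lambda\nu} - C_{\lambda\nu}
    \qquad (|\nu| = n),
  \end{equation*}
  and apply it to a series in $\widehat\Lambda$ by taking the part of
  degree $n$. We must show that $\varphi = 0$.

  Suppose $|\mu|<n$. By the induction hypothesis and
  Lemma~\ref{lem:sym}, we have
  $C_{\mu\nu} = C_{\nu\mu} = V_{\nu\mu} = V_{\mu\nu}$ for every $\nu$.
  Therefore
  \begin{equation*}
    \varphi(G_\mu) = \sum_{|\nu|=n}
    \frac{V_{\lambda\nu}C_{\mu\nu} - V_{\mu\nu}C_{\lambda\nu}}{w_\nu}.
  \end{equation*}
  By \eqref{eq:factor} this is the coefficient of $u^n$ in
  $\Omega[u/M](R_{\lambda\mu}(u) - R_{\mu\lambda}(u))$, which is zero
  by Proposition~\ref{prop:sym}.

  The substitution $f\mapsto f[1-X]$ is an involution of the space of
  symmetric functions of degree less than $n$. So the $H_\mu[1-X]$
  with $|\mu|<n$ span this space, and we have shown that
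  $\varphi(\Omega[X/M] f) = 0$ for every $f$ in it. Taking $f$
  homogeneous, we find
  \begin{equation*}
    \varphi(h_k[X/M]\, f) = 0
    \qquad (1\le k\le n,\ f\in\Lambda^{n-k}).
  \end{equation*}
  These products span $\Lambda^n$, because the $h_k[X/M]$ with
  $k\ge 1$ generate the algebra $\Lambda$. Thus $\varphi = 0$.
\end{proof}

By Lemma~\ref{lem:sym} and Proposition~\ref{prop:key} we have
\begin{equation*}
  V_{\lambda\nu} C_{\mu\nu} = V_{\nu\lambda} V_{\nu\mu}
  = H^\vee_\lambda[A_\nu]\, H^\vee_\mu[A_\nu].
\end{equation*}
So the right hand side of \eqref{eq:factor} is the localization sum
\eqref{eq:loc} for $f = H^\vee_\lambda H^\vee_\mu$. This gives
\eqref{eq:Hilb}, and Theorem~\ref{thm:Hilb} is proved.

\subsection{The formula in the Schur basis}

We arrive at Nakajima's main theorem \cite[Theorem~4.8]{Nak}.

\begin{Theorem}\label{thm:main}
  \begin{multline*}
    Z(x,y;q,t,u,v) = \sum_{\lambda,\mu}
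    v^{-|\lambda||\mu|} (tu)^{-(|\lambda|+|\mu|)/2}\,
    s_\lambda\Bigl[\frac{X}{1-t}\Bigr] s_\mu\Bigl[\frac{Y}{1-q}\Bigr]
  \\
    \times
    \frac{\sum_{n=0}^\infty u^n \ch\mathbf R\Gamma_{\Hilb^n}\bigl(
      s_\lambda[\calE/\{x=0\}]\otimes s_\mu[\calE/\{y=0\}]\bigr)}
    {\sum_{n=0}^\infty u^n \ch\mathbf R\Gamma_{\Hilb^n}(\shfO)}.
  \end{multline*}
\end{Theorem}

\begin{proof}
  Take the part of bidegree $(k,m)$ on both sides, drop the common
  factor $v^{-km}(tu)^{-(k+m)/2}$, and multiply by $\chi_u(\shfO)$. By
  \eqref{eq:norm}, \eqref{eq:Z}, Theorem~\ref{thm:Hilb} and
  \eqref{eq:loc}, the left hand side becomes
  \begin{equation*}
    \sum_\nu \frac{u^{|\nu|}}{w_\nu}
    \sum_{|\lambda|=k} \frac{H_\lambda[X] H^\vee_\lambda[A_\nu]}{w_\lambda}
    \sum_{|\mu|=m} \frac{H_\mu[Y] H^\vee_\mu[A_\nu]}{w_\mu}.
  \end{equation*}
  By \eqref{eq:loc} with $f = s_\lambda[X/(1-q)]\, s_\mu[X/(1-t)]$,
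  the right hand side becomes
  \begin{equation*}
    \sum_\nu \frac{u^{|\nu|}}{w_\nu}
    \sum_{|\lambda|=k} s_\lambda\Bigl[\frac{X}{1-t}\Bigr]
    s_\lambda\Bigl[\frac{A_\nu}{1-q}\Bigr]
    \sum_{|\mu|=m} s_\mu\Bigl[\frac{Y}{1-q}\Bigr]
    s_\mu\Bigl[\frac{A_\nu}{1-t}\Bigr].
  \end{equation*}
  In both expressions the inner sums are $h_k[XA_\nu/M]$ and
  $h_m[YA_\nu/M]$, by \eqref{eq:Cauchy} in the first and by the Cauchy
  formula for Schur functions in the second.
\end{proof}

\begin{Remarks}
  (1) Tesler's identity follows from Proposition~\ref{prop:key}. Let
  $\Theta$ be the operator $H_\nu\mapsto\theta_\nu H_\nu$, which is
  $(-1)^n\nabla$ on $\Lambda^n$. Replace $X$ by $-X$ in \eqref{eq:CV},
  put $C=V$ and apply $\Theta$. Then \eqref{eq:Cauchy} gives
  \begin{equation*}
    \Theta\Bigl(\Omega\Bigl[-\frac XM\Bigr] H_\mu[X+1]\Bigr)
    = \sum_\nu \frac{H_\nu[X] H^\vee_\nu[A_\mu]}{w_\nu}
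    = \Omega\Bigl[\frac{XA_\mu}{M}\Bigr].
  \end{equation*}
  Up to sign conventions this is \cite[Theorem~I.2]{GHT}.

  (2) The steps surrounding Proposition~\ref{prop:key} are known. The
  passage from $R(u)$ to $V$ by a top coefficient is
  \cite[Lemma~4.7]{Nak}, and the final change of basis is also taken
  from \cite{Nak}. The symmetry of $C$ is another way to state the
  self-adjointness of $f\mapsto\Omega[-X/M]f[X+1]$ for the pairing
  with reproducing kernel $\Omega[-XY/M]$. It is this property which
  leads from Tesler's identity to reciprocity in \cite{GHT,RW}.
\end{Remarks}

\appendix

\section{The reciprocity formula}\label{sec:rec}

We prove \eqref{eq:rec}. The argument is Koornwinder's
\cite[VI\S6]{Mac}, with the first step arranged as in \cite[\S4]{Ok}.

All partitions here have at most $N$ parts. We order them first by
size and then lexicographically, and write $\prec$ for this order. Let
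$L_\nu$ be the span of the monomial symmetric polynomials
$m_\kappa(x_1,\dots,x_N)$ with $\kappa\preceq\nu$, so that
$P_\nu\in L_\nu$. Since $P_\lambda$ becomes $s_\lambda$ at $q=t$, we
have $P_\lambda(\xi_\emptyset)\neq 0$. We put
$\hat P_\lambda = P_\lambda/P_\lambda(\xi_\emptyset)$.

Macdonald's difference equations \cite[VI(3.4), (3.5), (4.15)]{Mac}
are, for $1\le r\le N$,
\begin{equation*}
  \sum_{|I|=r} a_I(x)\, T_I \hat P_\lambda
  = e_r(\xi_\lambda)\, \hat P_\lambda,
  \qquad
  a_I(x) = t^{r(r-1)/2} \prod_{i\in I,\ j\notin I}
  \frac{tx_i-x_j}{x_i-x_j}.
\end{equation*}
Here $I\subset\{1,\dots,N\}$, and $T_I$ replaces $x_i$ by $qx_i$ for
$i\in I$. Let $1_I$ be the indicator vector of $I$. The coordinates of
$\xi_\mu$ are distinct, so $a_I(\xi_\mu)$ is defined. It vanishes
exactly when there is $i>1$ with $i\in I$, $i-1\notin I$ and
$\mu_{i-1}=\mu_i$, that is, when $\mu+1_I$ is not a partition. Hence
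\begin{equation}\label{eq:recursion}
  e_r(\xi_\lambda)\, \hat P_\lambda(\xi_\mu)
  = \sum_I a_I(\xi_\mu)\, \hat P_\lambda(\xi_{\mu+1_I}),
\end{equation}
where the sum is over the $I$ with $|I|=r$ for which $\mu+1_I$ is a
partition, and all the coefficients are nonzero.

{\it Step 1. There are $U_\nu\in L_\nu$ such that
$\hat P_\lambda(\xi_\nu) = U_\nu(\xi_\lambda)$ for all $\lambda$.}
We start with $U_\emptyset = 1$. For $\nu\ne\emptyset$, take
$r = l(\nu)$ and $\mu = \nu-(1^r)$. Then $\nu$ is the largest of the
partitions $\mu+1_I$ in \eqref{eq:recursion}, and
$e_r L_\mu\subset L_\nu$. So the equation
$e_r U_\mu = \sum_I a_I(\xi_\mu) U_{\mu+1_I}$ defines
$U_\nu\in L_\nu$ recursively, and \eqref{eq:recursion} gives the
required property.

{\it Step 2. An element of $L_\nu$ is determined by its values at the
points $\xi_\sigma$ with $\sigma\preceq\nu$.}
By the rearrangement inequality, $m_\kappa(\xi_\sigma)$ has degree
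exactly $\kappa\cdot\sigma = \sum_i\kappa_i\sigma_i$ in $q$. For a
permutation $\pi\neq 1$ of $\{\kappa\mid\kappa\preceq\nu\}$ we have
\begin{equation*}
  \sum_\kappa \kappa\cdot\kappa - \sum_\kappa \kappa\cdot\pi(\kappa)
  = \frac12\sum_\kappa \|\kappa-\pi(\kappa)\|^2 > 0.
\end{equation*}
So the diagonal term of
$\det(m_\kappa(\xi_\sigma))_{\kappa,\sigma\preceq\nu}$ has higher
degree in $q$ than every other term, and the determinant is nonzero.

{\it Step 3. $U_\nu = \hat P_\nu$.}
Assume this for all $\sigma\prec\nu$. For such $\sigma$, Step~1 gives
\begin{equation*}
  U_\nu(\xi_\sigma) = \hat P_\sigma(\xi_\nu) = U_\sigma(\xi_\nu)
  = \hat P_\nu(\xi_\sigma).
\end{equation*}
It also gives $U_\nu(\xi_\nu) = \hat P_\nu(\xi_\nu)$. Now Step~2
applies.

Steps 1 and 3 together say that
$\hat P_\lambda(\xi_\nu) = \hat P_\nu(\xi_\lambda)$, which is
\eqref{eq:rec}.

\section{Partitions and symmetric functions}\label{sec:notation}

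We follow \cite{Mac}. A partition $\lambda$ has size $|\lambda|$,
length $l(\lambda)$ and transpose $\lambda^t$. Its boxes are the pairs
$s=(i,j)$ with $1\le j\le\lambda_i$. We set
\begin{gather*}
  a(s) = \lambda_i-j, \qquad l(s) = \lambda^t_j-i, \qquad
  a'(s) = j-1, \qquad l'(s) = i-1,
\\
  n(\lambda) = \sum_{s\in\lambda} l'(s) = \sum_{s\in\lambda} l(s),
  \qquad
  n(\lambda^t) = \sum_{s\in\lambda} a'(s) = \sum_{s\in\lambda} a(s),
\\
  c_\lambda(q,t) = \prod_{s\in\lambda}\bigl(1-q^{a(s)}t^{l(s)+1}\bigr),
  \qquad
  c'_\lambda(q,t) = \prod_{s\in\lambda}\bigl(1-q^{a(s)+1}t^{l(s)}\bigr).
\end{gather*}

The elementary, complete, power sum, monomial and Schur functions are
$e_k$, $h_k$, $p_k$, $m_\lambda$ and $s_\lambda$. The $s_\lambda$ are
orthonormal for the Hall inner product $\langle\ ,\ \rangle$, and
$\sum_{|\lambda|=k} s_\lambda[X]s_\lambda[Y] = h_k[XY]$. The
involution $\omega$ sends $s_\lambda$ to $s_{\lambda^t}$. On
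$\Lambda^n$ it is given by $(\omega f)[X] = (-1)^n f[-X]$.

\end{document}
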